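\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}

\title[Beating the Tree Bound]{Beating the Tree Bound for Hypergraphs
Without Independent Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song and Wang constructed $k$-uniform hypergraphs with blocks of size $b$ and no independent transversal in which every block meets at most $(\beta_k+O_k(b^{-1}))b^k$ edges and the maximum degree is $(c_k+O_k(b^{-1}))b^{k-1}$, where $\beta_k=(k-1)^{k-1}/k^k$ and $c_k=\beta_{k-1}$. The constant $\beta_k$ is optimal. We show that $c_k$ is not: for every $k\ge250$ it can be lowered while the bound for blocks is kept.

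When only the maximum degree is restricted, we lower $c_k$ for every $k\ge12$, and as $k\to\infty$ we remove a quarter of the gap between $c_k$ and the lower bound $\beta_k$ of Wanless and Wood. We also prove that no tree construction goes below $c_k$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a hypergraph $H$ whose vertex set is partitioned into \emph{blocks}. A set of vertices is \emph{stretched} if it has at most one vertex in each block, and is a \emph{transversal} if it has exactly one. A transversal is \emph{independent} if it contains no edge of $H$. All hypergraphs in this paper are finite and have only stretched edges. The search for degree conditions that force an independent transversal began with Bollob\'as, Erd\H{o}s, and Szemer\'edi~\cite{BES}.

For graphs with blocks of size $b$, the sharp conditions are known. Maximum degree at most $b/2$ suffices by a theorem of Haxell~\cite{Haxell}, and Szab\'o and Tardos~\cite{ST} showed that no larger value does. Haxell and Wdowinski~\cite{HWa} determined which pairs of bounds on the maximum degree and on the average degree in a block suffice.

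For $k$-uniform hypergraphs, put
\[
\beta_k:=\frac{(k-1)^{k-1}}{k^k},\qquad c_k:=\frac{(k-2)^{k-2}}{(k-1)^{k-1}}.
\]
Wanless and Wood~\cite{WW} proved that an independent transversal exists if all blocks have size $b$ and each meets at most $\beta_kb^k$ edges. In particular, $\Delta(H)\le\beta_kb^{k-1}$ suffices. Groenland, Kaiser, Treffers, and Wales~\cite{GKTW} showed that $\beta_k$ is sharp in the first statement, and asked whether examples showing this can have small maximum degree. Their Problem~13 leads to the following quantitative question.

\begin{problem}\label{prob}
Let $H$ be a $k$-uniform hypergraph with blocks of size $b$ and no independent transversal. How small can $\Delta(H)/b^{k-1}$ be as $b\to\infty$? How small can it be if every block meets at most $(\beta_k+o(1))b^k$ edges?
\end{problem}

To our knowledge, the best upper bound for both parts is due to Song and Wang~\cite[Theorem~1.3]{SW}. For every $k\ge3$ they built examples in which each block meets at most $(\beta_k+O_k(b^{-1}))b^k$ edges and $\Delta(H)=(c_k+O_k(b^{-1}))b^{k-1}$. We keep their first estimate and lower the leading constant in the second.

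\begin{theorem}\label{thm:both}
For every $k\ge250$ there is a constant $\alpha_k<c_k$ with the following property. For all sufficiently large $b$ there is a $k$-uniform hypergraph $H$ with blocks of size $b$ and no independent transversal such that every block meets at most $(\beta_k+O_k(b^{-1}))b^k$ edges and
\[
\Delta(H)\le\alpha_kb^{k-1}.
\]
As $k\to\infty$, one may take $\alpha_k=\bigl(1-\frac1{8k^2}+O(k^{-5/2})\bigr)c_k$.
\end{theorem}

The gain is larger when the condition on blocks is dropped.

\begin{theorem}\label{thm:degree}
For every $k\ge12$ there is a constant $\alpha_k^*<c_k$ such that, for all sufficiently large $b$, there is a $k$-uniform hypergraph $H$ with blocks of size $b$, no independent transversal, and $\Delta(H)\le\alpha_k^*b^{k-1}$. As $k\to\infty$, one may take
\[
\alpha_k^*=\Bigl(1-\frac1{4k}+O(k^{-3/2})\Bigr)c_k .
\]
\end{theorem}

Since $\beta_k=(1-\frac1k+O(k^{-2}))c_k$, Theorem~\ref{thm:degree} removes asymptotically a quarter of the gap between the known bounds. We do not close this gap, and we obtain no improvement for $3\le k\le11$. We do not claim that the thresholds $12$ and $250$ are best possible.

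Neither theorem can be obtained by choosing a better tree in~\cite{SW}. Given a rooted tree, form one block for each internal node, with the arcs to its children as vertices. For each leaf, form one edge from the last arc and any $k-1$ other arcs of the path from the root to that leaf. Then blow up each vertex into any positive number of copies. We call the resulting hypergraphs \emph{tree-like}. Those of~\cite{SW} are tree-like, so the next theorem shows that $c_k$ is the exact constant for this class.

\begin{theorem}\label{thm:tree}
Let $k\ge3$. Every tree-like $k$-uniform hypergraph $H$ with blocks of size $b$ has $\Delta(H)>c_kb^{k-1}$.
\end{theorem}

Our construction replaces some leaves of the Song--Wang tree by a gadget on three blocks, modelled on the partition
\begin{equation}\label{eq:cube}
\{0,1\}^3=\{01*\}\cup\{*01\}\cup\{1{*}0\}\cup\{000\}\cup\{111\}
\end{equation}
into subcubes. This partition does not come from a decision tree, since no coordinate is fixed in all five parts. It is well known: it corresponds to one of the minimal unsatisfiable formulas in~\cite{KB}, and is discussed in~\cite[Section~2.3]{KS}. What is new is its use to lower degrees. The surrounding framework follows earlier work. Forming edges from the last $k$ arcs above a leaf goes back, for binary trees, to Gebauer~\cite{Gebauer}. Our profiles are continuous versions of the sequences used by Hoory and Szeider~\cite{HS} and by Gebauer, Szab\'o, and Tardos~\cite{GST}, and the recursion in Lemma~\ref{lem:pure} is close in spirit to that of~\cite{GST}. The proof of Theorem~\ref{thm:tree} uses a potential of the type introduced by Erd\H{o}s and Selfridge~\cite{ES}.

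Section~\ref{sec:gadget} builds the gadget and inserts it into a weighted tree. Section~\ref{sec:blowup} passes to blocks of size $b$ and proves Theorems~\ref{thm:both} and~\ref{thm:degree}. Section~\ref{sec:tree} proves Theorem~\ref{thm:tree}.

\section{The gadget construction}\label{sec:gadget}

In this section and the next, $k\ge5$. Throughout the paper,
\[
r:=\frac{k-2}{k-1},\qquad f(y):=(1-y)y^{k-2}.
\]
The function $f$ increases on $[0,r]$ and decreases on $[r,1]$, with $f(r)=c_k$. On $[0,1]$, the function $yf(y)$ attains its maximum $\beta_k$ only at $y=1-1/k$.

\subsection*{Weighted hypergraphs and traps}
A \emph{weighted hypergraph} is a partitioned $k$-uniform hypergraph with positive vertex weights $p(v)$ that sum to $1$ on each block. Write $p(A):=\prod_{v\in A}p(v)$. The \emph{loads} of a vertex $v$ and a block $V$ are
\[
\lambda(v):=\sum_{e\ni v}p(e\setminus\{v\}),\qquad
\lambda(V):=\sum_{v\in V}p(v)\lambda(v).
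\]
If all weights equal $1/b$, then $v$ has degree $b^{k-1}\lambda(v)$ and $V$ meets $b^k\lambda(V)$ edges.

A \emph{trap} is a weighted hypergraph together with a family of nonempty stretched sets of size at most $k-1$, called \emph{stubs}, such that every transversal contains an edge or a stub. Thus a trap without stubs has no independent transversal. The \emph{profile} of a trap is $(\ell_1,\dots,\ell_{k-1})$, where $\ell_j$ is the sum of $p(S)$ over the stubs $S$ of size $j$. For a vertex $v$, let $\kappa(v)$ be the sum of $p(S\setminus\{v\})$ over the stubs $S\ni v$.

A vector $L\in\mathbb R_{\ge0}^{k-1}$ is \emph{$(\alpha,\beta)$-attainable} if for every $\eps>0$ there is a trap with $\ell_j\le L_j$ for all $j$, all vertex loads at most $\alpha+\eps$, and all block loads at most $\beta+\eps$. No error is allowed in the profile, so $L_j=0$ means that there are no stubs of size $j$. A vector that is $(\alpha+\eps,\beta+\eps)$-attainable for every $\eps>0$ is $(\alpha,\beta)$-attainable. Every $L$ with $L_1\ge1$ is $(0,0)$-attainable: take a single vertex and make it a stub.

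Let $A$ be a stretched set of vertices already constructed, and let $G$ be a trap whose stubs have size at most $k-|A|$. To \emph{hang $G$ below $A$}, add a new copy of $G$ on its own blocks and replace each stub $S$ of the copy by $A\cup S$. This set is declared an edge if it has size $k$, and a stub otherwise. Every transversal containing $A$ then contains an edge or a stub. The load of a vertex $v$ of the copy grows by at most $p(A)\kappa(v)$, where $\kappa(v)$ is computed in $G$.

\begin{lemma}\label{lem:step}
Let $x,y,z\ge0$ with $x+y+z=1$, and let $L$ and $Q$ be $(\alpha,\beta)$-attainable. If $L_{k-1},Q_{k-1}\le\alpha$ and $yL_{k-1}+zQ_{k-1}\le\beta$, then
\[
(x,\ yL_1+zQ_1,\ \dots,\ yL_{k-2}+zQ_{k-2})
\]
is $(\alpha,\beta)$-attainable.
\end{lemma}

\begin{proof}
Given $\eps>0$, fix traps $G$ and $G'$ for $L$ and $Q$ with error $\eps/2$. Form a new block with one vertex of weight $x$, $N$ vertices of weight $y/N$, and $N$ vertices of weight $z/N$, omitting any vertex of weight zero. Make the first vertex a stub. Hang $G$ below each vertex of the second kind and $G'$ below each vertex of the third kind.

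The result is a trap whose profile is at most the displayed vector. The three kinds of new vertices have loads at most $0$, $L_{k-1}$, and $Q_{k-1}$, so the new block has load at most $\beta$. The loads inside the copies grow by $O(1/N)$, which is less than $\eps/2$ for large $N$.
\end{proof}

The gadget needs traps whose stubs all have the same size.

\begin{lemma}\label{lem:pure}
Let $r\le s<1$, $\gamma=f(s)$, and $1\le j\le k-1$. The vector with $s^{j-1}$ in coordinate $j$ and zeros elsewhere is $(\gamma,\gamma)$-attainable.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and put $\gamma'=\gamma+\eps$. For a vector $L$ with $L_1<1$, define
\[
\Phi(L):=\Bigl(\frac{L_2}{1-L_1},\dots,\frac{L_{k-1}}{1-L_1},\gamma'\Bigr).
\]
By Lemma~\ref{lem:step} with $(x,y,z)=(L_1,1-L_1,0)$, if $\Phi(L)$ is $(\gamma',\gamma')$-attainable then so is $L$. It therefore suffices to show that iterating $\Phi$ from the given vector reaches a vector with first coordinate at least $1$. Suppose that it never does.

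Put $\Psi_t(L):=\sum_{i}t^{1-i}L_i$. The given vector has $\Psi_s=1$. If $t\in[s,1]$ and $\Psi_t(L)\ge1$, then $\gamma\ge f(t)$ gives
\[
\Psi_t(\Phi(L))=t\,\frac{\Psi_t(L)-L_1}{1-L_1}+\gamma't^{2-k}
\ge t+(1-t)+\eps=1+\eps .
\]
Since $\Psi_{t'}\ge(t/t')^{k-2}\Psi_t$ for $t'\ge t$, it follows that $\Psi_{t'}(\Phi(L))\ge1$ for $t'=\min\{1,t(1+\eps)^{1/(k-2)}\}$. After finitely many iterations we reach $t=1$, that is, a vector whose coordinates sum to at least $1$.

Finally, if $L_1+\dots+L_m\ge1$ with $m\ge2$, then the first $m-1$ coordinates of $\Phi(L)$ sum to at least $1$. So at most $k-2$ further iterations give a first coordinate of at least $1$, a contradiction.
\end{proof}

\subsection*{The gadget}
For a rational number $s\in[r,1)$, put
\[
\gamma:=f(s),\qquad q:=\tfrac34-s(1-s)\bigl(s+\tfrac32\bigr),
\]
and define $Q\in\mathbb R^{k-1}$ by $Q_2=q$, $Q_3=\frac14$, $Q_{k-1}=\gamma$, and $Q_j=0$ otherwise.

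\begin{lemma}\label{lem:gadget}
The vector $Q$ is $(\gamma,\gamma)$-attainable.
\end{lemma}

\begin{proof}
Let $\eps>0$. By Lemma~\ref{lem:pure}, there are traps $R$ and $B$ with all loads at most $\gamma+\eps/2$ such that
\begin{itemize}
\item all stubs of $R$ have size $k-2$, and their total weight is at most $s^{k-3}$;
\item all stubs of $B$ have size $k-3$, and their total weight is at most $s^{k-4}$.
\end{itemize}
Put $\rho=2s(1-s)$ and $\sigma=\frac43s^2(1-s)$. As $s\ge r\ge3/4$, we have $\rho+\sigma<1$. Choose a large $N$ such that $\rho N$ and $\sigma N$ are integers.

Take three blocks $X_i\cup Y_i$, $i\in\mathbb Z_3$, where $X_i$ and $Y_i$ each consist of $N$ vertices of weight $1/(2N)$. For each $i$, split the complete bipartite graph between $X_i$ and $Y_{i+1}$ into $N$ perfect matchings. Color $\rho N$ of them red, $\sigma N$ blue, and the rest white. Hang $R$ below every red pair and $B$ below every blue pair. Declare every white pair, and every triple in $X_0\times X_1\times X_2$ or $Y_0\times Y_1\times Y_2$, to be a stub.

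Suppose that a transversal picks $u_0,u_1,u_2$ from the three blocks. As in~\eqref{eq:cube}, either $\{u_0,u_1,u_2\}$ is one of the declared triples, or $u_i\in X_i$ and $u_{i+1}\in Y_{i+1}$ for some $i$. In the latter case the transversal contains a colored pair, and hence an edge or a stub. So we have a trap.

The colored pairs have total weight $3/4$. The white pairs therefore have total weight $\frac34(1-\rho-\sigma)=q$, and the triples have total weight $1/4$. The blue pairs give stubs of size $k-1$ and total weight at most $\frac34\sigma s^{k-4}=\gamma$. The red pairs give edges. Hence the profile is at most $Q$.

Each vertex of the three blocks lies in exactly $\rho N$ red pairs, so its load is at most
\[
\rho N\cdot\frac1{2N}\cdot s^{k-3}=\gamma .
\]
The loads in the copies of $R$ grow by $O(N^{-2})$, and those in the copies of $B$ do not change. For large $N$, all vertex loads are at most $\gamma+\eps$, and hence so are all block loads.
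\end{proof}

\subsection*{Properties of the modified tree}
In the tree of~\cite{SW}, a fraction $y$ of the children of a node are internal and the rest are leaves. The parameter $y$ rises slowly from $0$ at the bottom to $1$ at the top, and the load of a vertex is about $f(y)$. We replace some leaves by gadgets wherever $f(y)$ is too large. The saving per unit weight of gadgets will be
\begin{equation}\label{eq:g}
\begin{aligned}
g(y)&:=y^{k-2}-qy^{k-4}-\tfrac14y^{k-5}\\
&\phantom{:}=y^{k-5}\Bigl[y\,s(1-s)\bigl(s+\tfrac32\bigr)-(1-y)\bigl(y+\tfrac12\bigr)^2\Bigr].
\end{aligned}
\end{equation}

For $\gamma\le\alpha<c_k$, the set $I:=\{y\in[0,1]:f(y)\ge\alpha\}$ is an interval $[y_0,y_1]$ containing $r$. Call the pair $(s,\alpha)$ \emph{admissible} if $\gamma\le\alpha<c_k$ and, for all $y\in I$,
\[
g(y)>0\qquad\text{and}\qquad z(y):=\frac{f(y)-\alpha}{g(y)}\le1-y .
\]
For an admissible pair, put
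\begin{equation}\label{eq:beta}
\beta:=\max\Bigl\{\gamma,\ \max_{y\in I}\bigl(\alpha y+\gamma z(y)\bigr)\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:cross}
If $(s,\alpha)$ is admissible, then $(1-y_1)(1,y_1,\dots,y_1^{k-2})$ is $(\alpha,\beta)$-attainable.
\end{lemma}

\begin{proof}
Extend $z$ by zero on $[0,y_0]$. Then $z$ is continuous on $[0,y_1]$, and $z(y_1)=0$. For $y\in[0,y_1]$, define
\[
T_y(L):=\bigl(1-y-z(y),\ yL_1+z(y)Q_1,\ \dots,\ yL_{k-2}+z(y)Q_{k-2}\bigr).
\]
The first coordinate of $T_y(L)$ does not depend on $L$, and each later coordinate depends only on the preceding coordinate of $L$. Hence a composition of $k-1$ of these maps is constant, and its value is a continuous function of the $k-1$ parameters.

Let $F(y)$ be the value of $T_y^{k-1}$. Then $F(0)=(1,0,\dots,0)$, and $F(y_1)$ is the vector in the statement. The last coordinate of $F(y)$ is
\[
(1-y-z(y))y^{k-2}+z(y)\bigl(qy^{k-4}+\tfrac14y^{k-5}\bigr)
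=f(y)-z(y)g(y)=\min\{f(y),\alpha\}.
\]
Moreover, $y\min\{f(y),\alpha\}+z(y)\gamma\le\beta$ on $[0,y_1]$. On $I$ this is~\eqref{eq:beta}, and on $[0,y_0]$ the left side is at most $\alpha y_0\le\beta$.

Fix $\eps>0$ and a large integer $m$. Starting from $F(0)$, apply $T_y$ for $y=y_1/m,\,2y_1/m,\dots,y_1$, and then $k-2$ more times for $y=y_1$. The final vector is $F(y_1)$. Since $F(0)$ is the value of $T_0^{k-1}$, the input $L$ of each application of $T_y$ is the value of a composition of $k-1$ maps whose parameters are within $k/m$ of $y$. By uniform continuity, for large $m$ every such input satisfies $L_{k-1}\le\min\{f(y),\alpha\}+\eps$.

By Lemma~\ref{lem:gadget} and $\gamma\le\min\{\alpha,\beta\}$, the vector $Q$ is $(\alpha,\beta)$-attainable. So Lemma~\ref{lem:step} applies at every stage with the bounds $(\alpha+\eps,\beta+\eps)$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

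\section{The blow-up construction}\label{sec:blowup}

We blow up the trap from Lemma~\ref{lem:cross} and complete it with the upper levels of the tree of Song and Wang~\cite{SW}.

\begin{lemma}\label{lem:blowup}
Let $(s,\alpha)$ be admissible and let $\alpha'>\alpha$. For all sufficiently large $b$ there is a $k$-uniform hypergraph $H$ with blocks of size $b$, no independent transversal, and $\Delta(H)\le\alpha'b^{k-1}$. If $\beta<\beta_k$, then we may also require that every block meets at most $(\beta_k+O(b^{-1}))b^k$ edges. The implied constant depends only on $k,s,\alpha,\alpha'$.
\end{lemma}

\begin{proof}
Choose $0<\eps<\alpha'-\alpha$, with $\eps<\beta_k-\beta$ if $\beta<\beta_k$. Fix a trap $G$ given by Lemma~\ref{lem:cross} with error $\eps$. Implied constants below may depend on $G$.

Replace each vertex $v$ by $\lfloor p(v)b\rfloor$ or $\lceil p(v)b\rceil$ copies of weight $1/b$, so that every block has exactly $b$ vertices. Replace each edge or stub by all the sets obtained by choosing one copy of each of its vertices. Every transversal projects to a transversal of $G$, so the result is a trap. Its loads, its profile, and its values of $\kappa$ differ from those of $G$ by $O(b^{-1})$.

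We now perform one round for each $i=\lceil y_1b\rceil,\dots,b$, followed by $k-2$ more rounds with $i=b$. In a round, form a new block of $b$ vertices of weight $1/b$. Make $b-i$ of them stubs, and hang the current trap below each of the other $i$. With $y=i/b$, the profile changes by
\[
(\ell_1,\dots,\ell_{k-1})\longmapsto(1-y,\ y\ell_1,\dots,\ y\ell_{k-2}).
\]
The last $k-1$ rounds have $y=1$, so the final trap $H$ has no stubs, and hence no independent transversal.

Before and after the round with parameter $y$ we have
\[
\ell_j\le(1-y)y^{j-1}+O(b^{-1})\qquad(1\le j\le k-1),
\]
uniformly over all rounds. This holds before the first round, and it follows in general by induction on $j$, because consecutive parameters differ by at most $1/b$. As $y\ge y_1$, we have $f(y)\le\alpha$. So at the end of its round, a new vertex has load at most $f(y)+O(b^{-1})\le\alpha+O(b^{-1})$. The new block has load at most $yf(y)+O(b^{-1})\le\beta_k+O(b^{-1})$.

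It remains to bound the later growth of loads. Let $v$ be a vertex of the blow-up of $G$, or a new vertex at the end of its round. At that moment $\kappa(v)=O(1)$. Follow one copy of $v$ through the later rounds. Each stub containing $v$ grows into exactly one edge, and gains at least one vertex of weight $1/b$ on the way. No other new edge contains $v$. Hence the load of $v$ grows by $O(b^{-1})$ in total, and so does that of its block.

Thus all vertex loads of $H$ are at most $\alpha+\eps+O(b^{-1})$, and all block loads are at most $\max\{\beta+\eps,\beta_k\}+O(b^{-1})$. All weights equal $1/b$, so the lemma follows.
\end{proof}

It remains to choose $s$ and $\alpha$. Suppose that $s$ is fixed, with $\gamma<c_k$ and $g(r)>0$. As $\alpha$ increases to $c_k$, the interval $I$ shrinks to $\{r\}$ and $\max_Iz$ tends to $0$. Therefore
\begin{equation}\label{eq:limit}
\text{$(s,\alpha)$ is admissible for $\alpha$ close to $c_k$, and }\
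\beta\to\max\{\gamma,\ rf(r)\}.
\end{equation}
Here $rf(r)<\beta_k$, because $r\ne1-1/k$.

To compare $\gamma$ with $\beta_k$, write $n=k-1$ and $s=1-\theta/n$ with $0<\theta<1$. We apply $\log(1-x)\le-x-x^2/2$ to the first two terms below, and $(n+1)\log(1+1/n)\le1+1/(2n)$ to the third:
\begin{equation}\label{eq:gamma}
\begin{aligned}
\log\frac{\gamma}{\beta_k}
&=\log\theta+(n-1)\log\Bigl(1-\frac\theta n\Bigr)+(n+1)\log\Bigl(1+\frac1n\Bigr)\\
&\le-\frac{(1-\theta)^2}{2}+\frac1n+\frac1{2n^2}.
\end{aligned}
\end{equation}

For the asymptotic statements, let $k$ be large and take a rational $\theta$ with $2/\sqrt n\le1-\theta\le3/\sqrt n$. Then $\gamma<\beta_k$ by~\eqref{eq:gamma}. Suppose that $|y-r|\le k^{-3/2}$. Both $1-s$ and $1-y$ equal $1/k+O(k^{-3/2})$, so~\eqref{eq:g} gives
\begin{equation}\label{eq:gasymp}
g(y)=y^{k-2}\Bigl(\frac5{2k}-\frac9{4k}+O(k^{-3/2})\Bigr)
=\Bigl(\frac14+O(k^{-1/2})\Bigr)f(y).
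\end{equation}
In the same range, the second derivatives of $\log f(y)$ and $\log(yf(y))$ are both $-(1+O(k^{-1/2}))k^2$. Expanding at the two maxima, we obtain
\begin{equation}\label{eq:taylor}
\begin{aligned}
\log\frac{f(y)}{c_k}&=-\Bigl(\frac12+O(k^{-1/2})\Bigr)k^2(y-r)^2,\\
\log\frac{yf(y)}{\beta_k}&=-\Bigl(\frac12+O(k^{-1/2})\Bigr)k^2\Bigl(y-1+\frac1k\Bigr)^2 .
\end{aligned}
\end{equation}
The implied constants here are absolute. In particular,
\[
\beta_k=(1-1/k)f(1-1/k)=\bigl(1-1/k+O(k^{-2})\bigr)c_k .
\]

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Let $k\ge250$, and take $s=1-\theta/n$ with $\theta=0.91$. Since $n\ge249$, we have
\[
\frac1n+\frac1{2n^2}<0.00403<0.00405=\frac{(1-\theta)^2}2 ,
\]
so $\gamma<\beta_k$ by~\eqref{eq:gamma}. By~\eqref{eq:g} and $1-s=\theta(1-r)$, the inequality $g(r)>0$ is equivalent to
\[
\theta rs\bigl(s+\tfrac32\bigr)>\bigl(r+\tfrac12\bigr)^2 .
\]
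As $s>r>0.9959$, the left side exceeds $0.91\cdot0.9959^2\cdot2.4959>2.252$, while the right side is less than $2.25$. By~\eqref{eq:limit}, some $\alpha<c_k$ gives an admissible pair with $\beta<\beta_k$. Lemma~\ref{lem:blowup} proves the first assertion with any $\alpha_k\in(\alpha,c_k)$.

Now let $k$ be large, and choose $\theta$ as for~\eqref{eq:gasymp}. Put $\alpha=(1-a/k^2)c_k$ with $a=\frac18-Ck^{-1/2}$, where $C$ is a large absolute constant. Then $\gamma<\beta_k<\alpha<c_k$. Write $y=r+t/k^2$. Since $1-1/k=r+(1+O(k^{-1}))/k^2$, for $|t|\le1$ the estimates~\eqref{eq:taylor} give
\[
\frac{\alpha}{f(y)}=1-\frac{a-t^2/2}{k^2}+O(k^{-5/2}),\qquad
\frac{yf(y)}{\beta_k}=1-\frac{(1-t)^2}{2k^2}+O(k^{-5/2}),
\]
with implied constants independent of $a\in[0,\frac18]$. The first estimate shows that $|t|<1$ on $I$. By~\eqref{eq:gasymp}, on $I$ we have $g(y)>0$ and
\[
z(y)=\frac{4a-2t^2}{k^2}+O(k^{-5/2})<1-y,
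\]
so $(s,\alpha)$ is admissible. Using $\gamma<\beta_k$, we find on $I$ that
\begin{align*}
\frac{\alpha y+\gamma z(y)}{\beta_k}
&\le\frac{\alpha}{f(y)}\cdot\frac{yf(y)}{\beta_k}+z(y)\\
&=1+\frac{3a-\frac32t^2-\frac12(1-t)^2}{k^2}+O(k^{-5/2}).
\end{align*}
Now $\frac32t^2+\frac12(1-t)^2=2(t-\frac14)^2+\frac38\ge\frac38$. Hence the right side is less than $1$ if $C$ is large enough, and $\beta<\beta_k$. Apply Lemma~\ref{lem:blowup} with $\alpha'=\alpha+k^{-3}c_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $k\ge12$, so that $r\ge10/11$. For $s=r$, formula~\eqref{eq:g} gives
\[
g(r)=r^{k-5}(1-r)\Bigl(r^3+\frac{r^2}2-r-\frac14\Bigr).
\]
The cubic is increasing on $[10/11,1]$ and equals $29/5324$ at $10/11$. So $g(r)>0$, and this remains true for a rational $s$ slightly larger than $r$. For such an $s$ we have $\gamma<c_k$. The first assertion follows from~\eqref{eq:limit} and Lemma~\ref{lem:blowup}.

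Now let $k$ be large, and choose $\theta$ as for~\eqref{eq:gasymp}. Put
\[
\alpha=\Bigl(1-\frac1{4k}+Ck^{-3/2}\Bigr)c_k ,
\]
where $C$ is a large absolute constant. Then $\gamma<\beta_k<\alpha<c_k$. At $y=r\pm k^{-3/2}$, the estimate~\eqref{eq:taylor} gives $f(y)=(1-\frac{1+o(1)}{2k})c_k<\alpha$. Hence~\eqref{eq:gasymp} holds throughout $I$. Since $f\le c_k$, on $I$ we have $g(y)>0$ and
\[
z(y)\le\bigl(4+O(k^{-1/2})\bigr)\Bigl(\frac1{4k}-Ck^{-3/2}\Bigr).
\]
For large $C$ this is at most $1-y=1/k+O(k^{-3/2})$. So $(s,\alpha)$ is admissible, and we apply Lemma~\ref{lem:blowup} with $\alpha'=\alpha+k^{-2}c_k$.
\end{proof}

\begin{remark}
Song and Wang also answered Problem~26 of Haxell and Wdowinski~\cite{HWb}, on hypergraphs with $m$ blocks of size at least $m$, by giving examples of maximum degree $(c_k+o(1))m^{k-1}$ for infinitely many $m$. Fix one hypergraph from Theorem~\ref{thm:degree}, blow it up as evenly as possible to block size $m$, and add edgeless blocks until there are $m$ blocks. For $k\ge12$ and all large $m$, this gives such examples with maximum degree at most $(\alpha_k^*+o(1))m^{k-1}$.
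\end{remark}

\section{The tree bound}\label{sec:tree}

In this section $k\ge3$, so $r\ge1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Consider the hypergraph before the blow-up, and give each arc $a$ a weight $p(a)$ equal to its number of copies divided by $b$. Every copy of $a$ has degree $b^{k-1}\lambda(a)$ in $H$. Suppose for a contradiction that all loads are at most $c_k$.

Call an arc \emph{light} if $p(a)\le r$, and order the arcs of each edge from the root downwards. Every edge has a light arc other than its last one. Otherwise its last arc would have load greater than $r^{k-1}\ge(1-r)r^{k-2}=c_k$. Let $a(e)$ be the first light arc of $e$.

For an internal node $u$, let $E_u$ be the set of edges $e$ whose leaf is below $u$ and for which $a(e)$ lies on the path from the root to $u$. For $e\in E_u$, let $e^u$ be the set of arcs of $e$ below $u$, and put
\[
\Psi(u):=\sum_{e\in E_u}p(e^u)\,r^{1-|e^u|}.
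\]
At the root, $\Psi=0$. We show that every internal node $u$ with $\Psi(u)<1$ has an internal child $w$ with $\Psi(w)<1$. This is impossible in a finite tree.

Write $\Psi(u)=\sum_w\Psi_w$, where $\Psi_w$ collects the edges whose leaf is the child $w$ or lies below it. The weights of the arcs leaving $u$ sum to $1$, so some arc $a=uw$ has $\Psi_w<p(a)$. If $w$ were a leaf, its edge $e$ would lie in $E_u$ with $e^u=\{a\}$, giving $\Psi_w=p(a)$. So $w$ is internal.

The set $E_w$ consists of the edges counted in $\Psi_w$ and the edges with $a(e)=a$. In passing from $u$ to $w$, the term of an edge of the first kind is multiplied by $r/p(a)$ if it contains $a$, and is unchanged otherwise. If $a$ is not light, there are no edges of the second kind, and $\Psi(w)\le\Psi_w<1$.

If $a$ is light, the edges of the first kind contribute at most $r\Psi_w/p(a)<r$. Let $e$ be of the second kind, with $h$ arcs before $a$. These arcs all have weight greater than $r$, and $|e^w|=k-1-h$. So the term of $e$ is
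\[
p(e^w)\,r^{2-k+h}\le r^{2-k}p(e\setminus\{a\}).
\]
These terms sum to at most $r^{2-k}\lambda(a)\le r^{2-k}c_k=1-r$. Hence $\Psi(w)<1$, as required.
\end{proof}

\section*{Declaration on the use of AI}

The construction, the proofs, and the text of this paper were produced by an AI system. They have not been independently refereed.

\end{document}
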